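\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amcm}{\mathscr{AM}\text{-}\mathscr{CM}}
\renewcommand{\leq}{\leqslant}
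\renewcommand{\geq}{\geqslant}

\begin{document}

\title[First passage locations for planar Markov processes]{Characterisation of first passage locations for periodic planar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a strong Markov process with continuous paths in the upper half-plane, invariant under a single horizontal translation. We prove that the location of its first passage to the boundary, counted in periods, has a bell-shaped distribution: the $n$th difference of the probability mass function changes sign exactly $n$ times. Conversely, every bell-shaped subprobability sequence arises in this way. No regularity, ellipticity or reversibility is assumed, and the transition mechanism may depend on both coordinates. The proof of the bell-shape is topological. As consequences, we characterise the first passage locations of random walks on periodic planar graphs, we complete the characterisation of hitting distributions of shift-invariant diffusions, and we show that the winding number of an arbitrary planar diffusion at the exit from a disc is bell-shaped.
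\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Write $\Delta a(k)=a(k+1)-a(k)$. A nonzero, nonnegative sequence $(a(k):k\in\Z)$ is \emph{bell-shaped} if it tends to zero at $\pm\infty$ and $\Delta^n a$ changes sign exactly $n$ times for every $n\geq0$. The condition with $n=1$ is unimodality. Bell-shaped functions are defined in the same way, with derivatives in place of differences. R\"osler \cite{rosler} proved that passage times of one-dimensional diffusions are unimodal. The factorisation theorems of Bondesson \cite{bondesson} for random walks and of Yamazato \cite{yamazato} for diffusions imply that passage times are in fact bell-shaped; see \cite{kw1,js}.

Two-dimensional versions of these results were found recently. They concern the \emph{first passage location} $X(\tau_0)$ of a process $(X,Y)$, where $\tau_0$ is the first time at which $Y=0$. Wszo\l a \cite{fpl} proved the bell-shape for diagonal, standard and honeycomb random walks whose transition probabilities depend only on $Y$, and in \cite{char} he determined which distributions occur for diagonal walks. Kwa\'snicki \cite{poisson} proved the bell-shape for transitive diffusions invariant under all horizontal translations, and he gave a converse construction in \cite{converse}.

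All these proofs separate the variables. The generating function or Fourier transform of $X(\tau_0)$ solves a second-order recurrence or differential equation in the vertical variable, and it is then matched with an analytic description of the bell-shaped class. It is remarked in \cite{poisson} that no intuitive explanation of the result seems to be available. The scalar equation is lost as soon as the transition mechanism depends on $X$, or the lattice is replaced by a general planar graph. In that generality, to our knowledge, even unimodality was not known.

We show that the bell-shape follows from planarity and periodicity alone. By a \emph{planar Markov process} we mean a strong Markov process $Z_t=(X_t,Y_t)$ in $\HH=\R\times[0,\infty)$ with continuous paths, possibly killed. We call it \emph{periodic} if it is invariant under the translation $T(x,y)=(x+1,y)$. Precise definitions are given in Section~\ref{sec:proc}.

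\begin{theorem}\label{thm:main}
Consider a periodic planar Markov process started at $v\in\HH$, and let $I\subset[0,1)$ be a Borel set. Then the sequence
\begin{equation}\label{eq:a}
a(k)=\pr^v\bigl(\tau_0<\infty,\ X(\tau_0)\in k+I\bigr),\qquad k\in\Z,
\end{equation}
is either identically zero or bell-shaped.

Conversely, every bell-shaped sequence with $\sum_k a(k)\leq1$ is of the form \eqref{eq:a}, with $I=[0,1)$ and with $X(\tau_0)$ taking integer values.
\end{theorem}

The theorem covers diffusions with periodic coefficients, degenerate or not, Brownian motion reflected or killed at periodic obstacles, and random walks on all periodic planar graphs.

The idea of the proof is as follows. Up to a sign and a reflection, $\Delta^n a$ is the sequence of values at the points $T^mv$ of a harmonic function whose boundary data consist of $n+1$ blocks of alternating signs. By the maximum principle, a point at which this function is nonzero is joined to one of the blocks by a curve of constant sign. We use the index of this block as a label of the point. We then deform the boundary data into minus their translate. Rolle's theorem and planarity prevent different blocks from becoming connected during the deformation, and this forces the label of $T^mv$ to be nondecreasing in $m$. Since there are only $n+1$ labels, there are at most $n$ sign changes. The argument uses neither generating functions nor any characterisation of bell-shaped sequences.

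For random walks on graphs we obtain a finite factorisation. It involves $\amcm$ sequences, that is, sequences for which both $(a(k):k\geq0)$ and $(a(-k):k\geq0)$ are completely monotone. We write $\G$ for the class of generating functions of $\amcm$ sequences with total mass in $(0,1]$.

\begin{theorem}\label{thm:graph}
Consider a random walk on a periodic planar graph which, with positive probability, reaches the boundary of $\HH$ within $d$ steps. Then the generating function $F(x)=\sum_k a(k)x^k$ of the sequence \eqref{eq:a}, with $I=[0,1)$, is given by
\begin{equation}\label{eq:finite}
F(x)=x^m\,G(x)\prod_{k=1}^{A}\frac{1-q_k}{1-q_kx}\prod_{k=1}^{B}\frac{1-r_k}{1-r_kx^{-1}}\prod_{k=1}^{C}(1-\beta_k+\beta_kx^{-1})
\end{equation}
for $|x|=1$, where $m\in\Z$, $G\in\G$, $q_k,r_k,\beta_k\in(0,1)$, $A\leq d$, $B\leq d$ and $C\leq 2d$.

Conversely, every function of the form \eqref{eq:finite}, with arbitrary $A,B,C\geq0$, arises from a random walk on the triangular lattice, started at level $A+B+C+1$, whose transition probabilities depend only on the level.
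\end{theorem}

Thus the convolution structure found in \cite{fpl,char} for three lattices is shared by all periodic planar graphs. The restriction $B\leq C$ in Theorem~1.1 of \cite{char} is a feature of the diagonal lattice. On the three lattices, the bounds on $A,B,C$ given in \cite{fpl,char} are sharper than our general ones.

A finite measure on $\R$ is \emph{weakly bell-shaped} if its convolution with every Gaussian density is a bell-shaped function.

\begin{corollary}\label{cor:shift}
If a planar Markov process is invariant under all horizontal translations, then the distribution of $X(\tau_0)$ on $\{\tau_0<\infty\}$ is either zero or weakly bell-shaped.
\end{corollary}

For transitive diffusions this is Corollary~1.3 in \cite{poisson}. Theorem~1.1 in \cite{converse} states that every weakly bell-shaped subprobability measure is the hitting distribution of a possibly intransitive shift-invariant diffusion. Together with Corollary~\ref{cor:shift}, it gives the characterisation proposed in Remark~1.3 of \cite{converse}, where the missing implication was outlined but left unproved.

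Periodicity is automatic on a covering space. This leads to a statement with no symmetry assumption at all.

\begin{corollary}\label{cor:winding}
Consider a strong Markov process with continuous paths in the closed unit disc, started away from the centre and killed upon hitting it. Let $\Theta_t$ be a continuous version of its argument, with $\Theta_0$ deterministic, and let $\tau$ be the hitting time of the unit circle. For every $\vartheta\in\R$, the sequence
\[
\pr\bigl(\tau<\infty,\ \vartheta+2\pi k\leq\Theta_\tau<\vartheta+2\pi(k+1)\bigr),\qquad k\in\Z,
\]
is either identically zero or bell-shaped.
\end{corollary}

In particular, the number of turns that a random walk on any finite planar graph makes around a given face, before it is absorbed on the outer face, is bell-shaped. For Brownian motion $\Theta_\tau$ has a Cauchy distribution \cite{spitzer}, and exact winding laws on the square lattice can be found in \cite{budd}.

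\begin{remark}
The observation that curves on which a harmonic function has opposite signs cannot cross is classical; see \cite{cim} for planar networks. Evans and Williams \cite{ew} used continuity of paths to count sign changes for one-dimensional diffusions. Planarity is also the source of Fomin's theorem \cite{fomin} on total positivity of hitting matrices, and of the log-concavity theorem of Chan, Pak and Panova \cite{cpp}. The last two results concern processes started on the boundary of a domain. From an interior point, the first passage location need not be log-concave. Our proofs of the converse statements follow the method of stacking layers separated by one-way barriers, which is due to Bondesson \cite{bondesson} and was developed in \cite{char,converse}.
\end{remark}

\subsection{Organisation}
Section~\ref{sec:proc} introduces planar Markov processes and their harmonic functions. Section~\ref{sec:bell} collects what we need about bell-shaped sequences. The topological argument occupies Section~\ref{sec:tools}, and the results stated above are derived in Section~\ref{sec:proofs}. In Section~\ref{sec:discussion} we give applications, as well as examples that show the role of the assumptions.

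\section{Planar Markov processes}\label{sec:proc}

Let $\Omega$ be the set of paths that are continuous and $\HH$-valued on some interval $[0,\zeta)$, and equal to a cemetery state on $[\zeta,\infty)$. Let $Z_t=(X_t,Y_t)$ be the coordinate process, $\F_t=\sigma(Z_s:s\leq t)$ its natural filtration, and $\theta_t$ the shift operators. A \emph{planar Markov process} is a family $(\pr^z:z\in\HH)$ of probability measures on $\Omega$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\pr^z(Z_0=z)=1$, and $z\mapsto\pr^z(E)$ is a Borel function for every event $E$;
\item for every stopping time $\sigma$ of $(\F_t)$ and every bounded random variable $\xi$, we have $\E^z[\xi\circ\theta_\sigma\mid\F_\sigma]=\E^{Z(\sigma)}\xi$ on $\{\sigma<\zeta\}$.
\end{enumerate}
It is \emph{periodic} if $T$ maps $\pr^z$ to $\pr^{Tz}$. We do not enlarge the filtration, so (b) is weaker than the usual strong Markov property. We will apply it only at successive entrance times of closed sets, which are stopping times of $(\F_t)$ because the paths are continuous. A process on a Borel subset of $\HH$ is included by making the remaining points absorbing.

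A \emph{periodic planar graph} is a $T$-invariant graph drawn in $\HH$ without crossings, such that every compact set meets finitely many vertices and edges. The edges are polygonal arcs with interiors in the open half-plane. A \emph{random walk} on it is a Markov chain with $T$-invariant transition probabilities, which jumps between adjacent vertices and may have absorbing vertices. To regard it as a planar Markov process, replace every edge by two nearby arcs, one for each direction, and let the walk traverse the chosen arc in unit time. This does not change the first passage location.

From now on we fix a periodic planar Markov process and a nonempty Borel set $I\subset[0,1)$. The sets $I_k=(k+I)\times\{0\}$ are called \emph{cells}, and the second coordinate of a point is its \emph{height}. For a \emph{barrier} $b>0$, put
\[
\tau_0=\inf\{t<\zeta:Y_t=0\},\qquad \tau_b=\inf\{t<\zeta:Y_t\geq b\},
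\]
with $\inf\varnothing=\infty$, and
\[
W=\{\tau_0<\infty,\ X(\tau_0)\in\Z+I\},\qquad W_b=W\cap\{\tau_0<\tau_b\}.
\]
On $W$ we write $\kappa=\lfloor X(\tau_0)\rfloor$. For a bounded real sequence $f$, define the Borel functions
\[
u_k(z)=\pr^z(W_b,\ \kappa=k),\qquad u_f(z)=\sum_{k\in\Z}f(k)u_k(z)=\E^z[f(\kappa);W_b].
\]
Periodicity gives $u_k(Tz)=u_{k-1}(z)$. The set
\[
S=\{z\in\HH:\pr^z(W_b)>0\}
\]
is $T$-invariant, contains all cells, and lies in $\R\times[0,b)$. For $z\in S$ we put
\[
h_f(z)=\frac{u_f(z)}{\pr^z(W_b)}.
\]
Then $h_f$ is linear in $f$, and for every constant $\eps$,
\begin{equation}\label{eq:h}
|h_f|\leq\sup|f|,\qquad h_f=f(k)\text{ on }I_k,\qquad \{u_{f-\eps}>0\}=\{z\in S:h_f(z)>\eps\}.
\end{equation}
These functions need not be continuous. The dependence of $u_k$, $u_f$, $h_f$ and $S$ on $b$ is suppressed in the notation.

\section{Bell-shaped sequences and their generating functions}\label{sec:bell}

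A real sequence $d$ changes sign at least $p$ times if there are $k_0<\dots<k_p$ such that $d(k_{i-1})d(k_i)<0$ for $1\leq i\leq p$. An upper bound on the number of sign changes is preserved by pointwise limits. We begin with the discrete version of Rolle's theorem.

\begin{lemma}\label{lem:rolle}
Suppose that $d$ is not identically zero, tends to zero at $\pm\infty$, and changes sign at least $p\geq0$ times. Then $\Delta^nd$ changes sign at least $p+n$ times.
\end{lemma}

\begin{proof}
Choose $k_0<\dots<k_p$ at which $d$ is nonzero and has alternating signs. Choose also $k_{-1}<k_0$ and $k_{p+1}>k_p$ with $|d(k_{-1})|<|d(k_0)|$ and $|d(k_{p+1})|<|d(k_p)|$. The $p+2$ increments $d(k_i)-d(k_{i-1})$ alternate in sign, and each is a sum of consecutive terms of $\Delta d$. This proves the case $n=1$, and the general case follows by induction.
\end{proof}

Only the upper bound in the definition of the bell-shape therefore needs a proof. The next lemma allows us to disregard long gaps in the support.

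\begin{lemma}\label{lem:gaps}
Let $a$ be a nonzero, nonnegative, summable sequence, and let $K_n$ be the set of all $k$ such that $a$ does not vanish identically on $\{k,\dots,k+n\}$. Suppose that for every $n\geq1$ the sequence $\Delta^na$ changes sign at most $n$ times on every set of consecutive integers contained in $K_n$. Then $a$ is bell-shaped.
\end{lemma}

\begin{proof}
Fix $k_0$ with $a(k_0)>0$, and let $K$ be the maximal set of consecutive integers in $K_N$ that contains $k_0$. Put $a_N=a$ on $K$ and $a_N=0$ elsewhere. If $a(k)>0$, then $\{k-N,\dots,k\}\subset K_N$, so this set is contained in $K$ when $k\in K$, and disjoint from $K$ otherwise. It follows that $\Delta^Na_N=\Delta^Na$ on $K$ and $\Delta^Na_N=0$ outside $K$. Hence $\Delta^Na_N$ changes sign at most $N$ times. By Lemma~\ref{lem:rolle}, $\Delta^na_N$ changes sign at most $n$ times for every $n\leq N$. Since $a_N(k)=a(k)$ when $|k-k_0|\leq N$, it remains to let $N\to\infty$.
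\end{proof}

The rest of this section is needed only for the converse part of Theorem~\ref{thm:main} and for Theorem~\ref{thm:graph}. By Theorem~1.1 in \cite{kw2}, a bell-shaped sequence is the convolution of an $\amcm$ sequence and a summable P\'olya frequency sequence. The latter are described by Edrei's theorem (Theorem~8.9.5 in \cite{karlin}). Together these results give the following statement.

\begin{theorem}[\cite{kw2,karlin}]\label{thm:kw}
The generating function of a bell-shaped sequence with total mass at most $1$ is given by
\begin{equation}\label{eq:kw}
\begin{aligned}
F(x)={}&x^m\,G(x)\,e^{\lambda_+(x-1)+\lambda_-(x^{-1}-1)}\\
&\times\prod_{k=1}^\infty(1-\alpha_k+\alpha_kx)(1-\beta_k+\beta_kx^{-1})\,\frac{1-q_k}{1-q_kx}\,\frac{1-r_k}{1-r_kx^{-1}}
\end{aligned}
\end{equation}
for $|x|=1$, where $m\in\Z$, $G\in\G$, $\lambda_\pm\geq0$, and $(\alpha_k)$, $(\beta_k)$, $(q_k)$, $(r_k)$ are summable sequences in $[0,1)$.
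\end{theorem}

By Lemma~2.2 in \cite{kw2} (see also Theorem~3.1 in \cite{char}), every $G\in\G$ extends to $\C\setminus[0,\infty)$ by
\begin{equation}\label{eq:G}
G(x)=\exp\biggl(c+\int_0^\infty\Bigl(\frac1{s-x}-\frac s{s^2+1}\Bigr)\varphi(s)\,ds\biggr),
\end{equation}
where $c\in\R$, $-1\leq\varphi\leq0$ on $(0,1)$ and $0\leq\varphi\leq1$ on $(1,\infty)$. Hence the function \eqref{eq:kw} extends to a zero-free holomorphic function in the upper half-plane. We denote by $\arg F$ its continuous argument there, normalised by $\arg F(e^{it})\to0$ as $t\to0^+$.

\begin{lemma}\label{lem:arg}
If $F$ is given by \eqref{eq:kw} and $|\arg F|\leq\pi d$ in the upper half-plane, then $F$ has the form \eqref{eq:finite} with $A\leq d$, $B\leq d$ and $C\leq2d$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $\Arg G$ is the Poisson integral of $\pi\varphi$, where $\varphi=0$ on $(-\infty,0)$. The function $\arg F$ is the sum of $\Arg G$, of $m\Arg x+\lambda_+\im x+\lambda_-\im x^{-1}$, and of the principal arguments of the factors in the product. Let $x$ approach a nonzero real point $s$ vertically, where $s$ is not a zero or a pole of the product. We obtain
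\begin{align*}
\liminf\arg F(x)&\geq\pi\,\#\{k:q_ks>1\} &&\text{if }s>1,\\
\limsup\arg F(x)&\leq-\pi\,\#\{k:r_k>s\} &&\text{if }0<s<1,
\end{align*}
while for $s<0$,
\[
\lim\arg F(x)=\pi\bigl(m+\#\{k:\alpha_k|s|>1-\alpha_k\}-\#\{k:\beta_k>(1-\beta_k)|s|\}\bigr).
\]
Letting $s\to\pm\infty$ and $s\to0^\pm$, we see that at most $d$ of the $q_k$, at most $d$ of the $r_k$, at most $d-m$ of the $\alpha_k$ and at most $d+m$ of the $\beta_k$ are nonzero. It follows that $\lambda_+\im x+\lambda_-\im x^{-1}$ is bounded, and so $\lambda_\pm=0$. Finally, $1-\alpha+\alpha x=x(1-\beta+\beta x^{-1})$ with $\beta=1-\alpha$.
\end{proof}

We also use the case $A=B=C=0$ of Theorem~1.1 in \cite{char}. We state it in the coordinates $(\frac12(X+Y-1),Y)$, in which the diagonal jumps $(\pm1,\pm1)$ become $\pm(0,1)$ and $\pm(1,1)$.

\begin{theorem}[\cite{char}]\label{thm:amcm}
For every $G\in\G$ there is a random walk on $\Z^2$ with jumps $\pm(0,1)$ and $\pm(1,1)$, whose transition probabilities depend only on the level, such that
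\[
G(x)=\E^{(0,1)}\bigl[x^{X(\tau_0)};\tau_0<\infty\bigr],\qquad|x|=1.
\]
\end{theorem}

\section{Tools}\label{sec:tools}

\subsection{Curves of constant sign}

A \emph{curve} is a continuous map of a compact interval, not necessarily injective, which we identify with its range.

We need one measure-theoretic fact. Fix a probability measure $\pr$ on $\Omega$ and a measurable set $\Gamma\subset[0,\infty)\times\Omega$. For a Borel set $N\subset\HH$, let $E(N)$ be the set of all $\omega$ such that $Z_t(\omega)\in N$ for some $t$ with $(t,\omega)\in\Gamma$. By the measurable selection theorem (no.~III.44 in \cite{dm}), $E(N)$ is measurable for the completion of $\pr$, and there is a random time $\rho$ such that $(\rho(\omega),\omega)\in\Gamma$ and $Z_\rho\in N$ almost surely on $E(N)$. The distribution of $Z_\rho$ on $E(N)$ is inner regular. Hence
\begin{equation}\label{eq:compact}
\inf\bigl\{\pr(E(N)\setminus E(K)):K\subset N\text{ is compact}\bigr\}=0.
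\end{equation}

\begin{lemma}\label{lem:curve}
If $f$ is bounded and $u_f(z)>0$, then $z$ is joined to a cell by a curve contained in $\{u_f>0\}$.
\end{lemma}

\begin{proof}
Take $\pr=\pr^z$, $\Gamma=\{(t,\omega):\omega\in W_b,\ t\leq\tau_0\}$ and $N=\{u_f\leq0\}$. If $K\subset N$ is compact and $\rho$ is its entrance time, then $Z_\rho\in K$ on $\{\rho<\infty\}$. By the strong Markov property,
\[
\E^z[f(\kappa);E(K)]=\E^z\bigl[u_f(Z_\rho);\ \rho<\infty,\ \rho\leq\min\{\tau_0,\tau_b\}\bigr]\leq0.
\]
Now \eqref{eq:compact} gives $\E^z[f(\kappa);E(N)]\leq0$. Since $\E^z[f(\kappa);W_b]>0$, the event $W_b\setminus E(N)$ has positive probability. Any path in this event that starts at $z$, stopped at $\tau_0$, is the required curve.
\end{proof}

We also need curves that start at the very top of $S$. We say that the barrier $b$ is \emph{admissible} if there are $b^*\in(0,b]$ and a nonzero, nonnegative, summable sequence $c$ such that $S\subset\R\times[0,b^*]$ and the following condition holds:
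\begin{enumerate}[label=(T)]
\item\label{it:top} If $f$ is bounded, $m\in\Z$ and $\sum_kf(k)c(k-m)>0$, then a point of $[m,m+1)\times\{b^*\}$ is joined to a cell by a curve contained in $\{u_f>0\}$, with the possible exception of its starting point when that point is not in $S$.
\end{enumerate}

\begin{lemma}\label{lem:top}
If $\pr^w(W)>0$ for some point $w$ of height at least $b$, then $b$ is admissible, with $b^*=b$.
\end{lemma}

\begin{proof}
\textit{Step 1.} For a path in $W$ started at height at least $b$, let $L=\sup\{t<\tau_0:Y_t\geq b\}$. Then $L<\tau_0$ and $Y_L=b$. After translating $w$, we may assume that the sequence
\[
c(k)=\pr^w\bigl(W,\ X_L\in[0,1),\ \kappa=k\bigr)
\]
is nonzero. Let $f$ and $m$ be as in \ref{it:top}. Write $\pr=\pr^{T^mw}$, and let $W'=W\cap\{X_L\in[m,m+1)\}$. By periodicity,
\begin{equation}\label{eq:positive}
\E[f(\kappa);W']=\sum_kf(k)c(k-m)>0.
\end{equation}

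\textit{Step 2.} Take $\Gamma=\{(t,\omega):\omega\in W',\ L<t\leq\tau_0\}$ and $N=\{u_f\leq0\}\cap(\R\times[0,b))$. Let $K\subset N$ be compact. Put $\sigma_1=0$ and, for $i\geq1$,
\[
\rho_i=\inf\{t\geq\sigma_i:Z_t\in K\},\qquad\sigma_{i+1}=\inf\{t\geq\rho_i:Y_t\geq b\}.
\]
The set $K$ is at a positive distance from $\R\times[b,\infty)$, so on $W$ only finitely many of these times precede $\tau_0$. A path in $W$ visits $K$ during $(L,\tau_0]$ if and only if $\rho_i\leq\tau_0<\sigma_{i+1}$ for some $i$. This $i$ is unique, and $L$ is then the last time before $\rho_i$ at which $Y\geq b$.

Let $V_i\in\F_{\rho_i}$ be the event that $\rho_i<\infty$, $\rho_i\leq\tau_0$, and $X\in[m,m+1)$ at the last time before $\rho_i$ at which $Y\geq b$. Then $E(K)$ is the disjoint union of the events $V_i\cap\theta_{\rho_i}^{-1}W_b$. The strong Markov property gives
\[
\E[f(\kappa);E(K)]=\sum_{i\geq1}\E\bigl[u_f(Z(\rho_i));V_i\bigr]\leq0.
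\]

\textit{Step 3.} By \eqref{eq:compact}, $\E[f(\kappa);E(N)]\leq0$. In view of \eqref{eq:positive}, the event $W'\setminus E(N)$ has positive probability. A path in this event, restricted to $[L,\tau_0]$, starts in $[m,m+1)\times\{b\}$, which is disjoint from $S$, and afterwards it stays in $\{u_f>0\}$.
\end{proof}

\begin{lemma}\label{lem:barriers}
Suppose that $v$ has positive height and $\pr^v(W)>0$. There is a sequence of admissible barriers along which $u_k(v)\to\pr^v(W,\kappa=k)$ for every $k$.
\end{lemma}

\begin{proof}
Let $b_\infty\in(0,\infty]$ be the supremum of the heights of all points $z$ with $\pr^z(W)>0$.

Suppose first that the supremum is attained, at a point $w\in[0,1)\times\{b_\infty\}$. Fix $b>b_\infty$. By the strong Markov property at $\tau_b$, the event $W\setminus W_b$ is null for every starting point. Hence $u_k(v)=\pr^v(W,\kappa=k)$. Put $b^*=b_\infty$ and $c(k)=u_k(w)$. Then $\sum_kf(k)c(k-m)=u_f(T^mw)$, and \ref{it:top} follows from Lemma~\ref{lem:curve}.

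If the supremum is not attained, then every $b<b_\infty$ is admissible by Lemma~\ref{lem:top}. On $W$, the maximum of $Y$ over $[0,\tau_0]$ is finite. It is almost surely less than $b_\infty$; when $b_\infty<\infty$, this follows from the strong Markov property at $\tau_{b_\infty}$. Thus $W_b$ increases to $W$, up to a null set, as $b$ increases to $b_\infty$.
\end{proof}

\subsection{Separating curves}

For the rest of this section $b$ is admissible, and all curves lie in the strip $\R\times[0,b^*]$. We use two standard consequences of the Jordan curve theorem.
\begin{enumerate}[label=(J\arabic*)]
\item\label{it:J1} Two disjoint curves joining the top of the strip to its bottom have their endpoints in the same order on both lines.
\item\label{it:J2} A curve joining the top of the strip to $(x,0)$ meets every curve joining $(-\infty,x)\times\{0\}$ to $(x,\infty)\times\{0\}$.
\end{enumerate}

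Fix $n\geq1$. For $s\in[0,1]$ define
\begin{equation}\label{eq:fs}
f_s(k)=(-1)^k\biggl((1-s)\binom nk+s\binom n{k-1}\biggr),\qquad H_s=h_{f_s},
\end{equation}
where the binomial coefficients vanish outside their usual range. The support of $f_s$ is $\{0,\dots,n\}$ for $s=0$, it is $\{1,\dots,n+1\}$ for $s=1$, and it is $\{0,\dots,n+1\}$ otherwise. On its support, $f_s(k)$ has the sign $(-1)^k$. Since $f_1(k+1)=-f_0(k)$, we have
\begin{equation}\label{eq:shift}
H_s=(1-s)H_0+sH_1,\qquad H_1(Tz)=-H_0(z).
\end{equation}

\begin{lemma}\label{lem:separators}
For every $s\in[0,1]$ there are $\eps>0$ and curves $\gamma_1,\dots,\gamma_n$ such that $\gamma_j$ joins the top of the strip to $I_j$,
\[
(-1)^jH_s>\eps\quad\text{on }\gamma_j\cap S,
\]
and $\gamma_j\cap\gamma_{j+1}=\varnothing$ for $j<n$.
\end{lemma}

\begin{proof}
Put $d(k)=(1-s)c(k)-sc(k+1)$. This sequence is summable. It is nonzero, because a nonzero two-sided geometric progression is not summable. By \eqref{eq:fs},
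\[
\sum_kf_s(k)c(k-m)=(-1)^n\Delta^nd(-m),
\]
and by Lemma~\ref{lem:rolle} this sequence in $m$ changes sign at least $n$ times. So there are integers $m_0<\dots<m_n$, alternating signs $\chi_0,\dots,\chi_n\in\{-1,1\}$ and $\eps>0$ such that
\[
\sum_k\bigl(\chi_if_s(k)-\eps\bigr)c(k-m_i)>0,\qquad0\leq i\leq n.
\]
Apply \ref{it:top} to $\chi_if_s-\eps$. By \eqref{eq:h}, we obtain a curve $\tilde\gamma_i$ from $[m_i,m_i+1)\times\{b^*\}$ to a cell $I_{k_i}$, with $\chi_iH_s>\eps$ on $\tilde\gamma_i\cap S$. In particular $\chi_if_s(k_i)>0$, so that $0\leq k_i\leq n+1$ and $(-1)^{k_i}=\chi_i$.

Two consecutive curves have no common point in $S$, because $H_s$ has opposite signs on them. They have no common point outside $S$ either, because their starting points are different. By \ref{it:J1}, $k_0\leq\dots\leq k_n$. The $n$ differences $k_i-k_{i-1}$ are odd and their sum is at most $n+1$, so all of them equal $1$. Hence $\{k_0,\dots,k_n\}$ contains $\{1,\dots,n\}$, and we take $\gamma_{k_i}=\tilde\gamma_i$.
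\end{proof}

\subsection{Labels}

For $z\in S$ and $s\in[0,1]$, let $J_s(z)$ be the set of all $j\in\{0,\dots,n+1\}$ with the following property: for every $\eps>0$, the point $z$ is joined to $I_j$ by a curve in $S$ on which $(-1)^jH_s>-\eps$. We call the elements of $J_s(z)$ the \emph{labels} of $z$. Clearly,
\begin{equation}\label{eq:sign}
j\in J_s(z)\quad\text{implies}\quad(-1)^jH_s(z)\geq0.
\end{equation}
By \eqref{eq:h}, $|H_s-H_{s'}|\leq|s-s'|\sup|f_1-f_0|$ everywhere on $S$. Therefore, for all $z$ and $j$,
\begin{equation}\label{eq:closed}
\{s\in[0,1]:j\in J_s(z)\}\quad\text{is closed.}
\end{equation}

\begin{lemma}\label{lem:diameter}
Any two elements of $J_s(z)$ differ by at most $1$.
\end{lemma}

\begin{proof}
Suppose that $i,j\in J_s(z)$ and $j\geq i+2$. Take $\eps$ and $\gamma_1,\dots,\gamma_n$ from Lemma~\ref{lem:separators}. Let $\eta_i$ and $\eta_j$ be curves from $z$ to $I_i$ and $I_j$, as in the definition of $J_s(z)$ with this $\eps$. By the inequalities for $H_s$, the curve $\eta_i$ misses $\gamma_l$ whenever $l-i$ is odd, and $\eta_j$ misses $\gamma_l$ whenever $l-j$ is odd.

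We have $1\leq i+1\leq n$, and by \ref{it:J2} the curve $\gamma_{i+1}$ meets $\eta_i\cup\eta_j$. It must therefore meet $\eta_j$, and so $j-i$ is odd. Thus $j\geq i+3$ and $i+2\leq n$. Now $\gamma_{i+1}\cup\eta_j$ contains a curve from $I_{i+1}$ to $I_j$, while both $\gamma_{i+1}$ and $\eta_j$ miss $\gamma_{i+2}$. This contradicts \ref{it:J2}.
\end{proof}

We say that $z$ \emph{sees} a sequence $f$ if $u_k(z)>0$ for some $k$ with $f(k)\neq0$.

\begin{lemma}\label{lem:exist}
Suppose that $z$ sees $f_s$, $\chi\in\{-1,1\}$ and $\chi H_s(z)\geq0$. Then $J_s(z)$ contains exactly one $j$ with $(-1)^j=\chi$, and this $j$ lies in the support of $f_s$.
\end{lemma}

\begin{proof}
There is $k$ with $u_k(z)>0$ and $\chi f_s(k)>0$, for otherwise we would have $\chi H_s(z)<0$. For $\eps>0$, let $f$ be the sequence $\chi f_s$ with its $k$th term increased by $\eps$. Then $u_f(z)>0$. By Lemma~\ref{lem:curve}, $z$ is joined to a cell $I_j$ by a curve in $S$ on which $h_f>0$, and hence $\chi H_s>-\eps$. At its endpoint we get $f(j)>0$, so that $\chi f_s(j)>0$. There are finitely many such $j$. One of them occurs for arbitrarily small $\eps$, and so it belongs to $J_s(z)$. Uniqueness follows from Lemma~\ref{lem:diameter}.
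\end{proof}

\begin{lemma}\label{lem:deform}
Suppose that $z$ sees both $f_0$ and $f_1$. If $j\in J_0(z)$ and $j'\in J_1(z)$, then $|j-j'|\leq1$.
\end{lemma}

\begin{proof}
The point $z$ sees $f_s$ for every $s\in[0,1]$. For $\chi\in\{-1,1\}$, let
\[
P_\chi=\{s\in[0,1]:\chi H_s(z)\geq0\}.
\]
Since $H_s(z)$ is an affine function of $s$, this is a closed interval, possibly empty. By \eqref{eq:sign} and Lemma~\ref{lem:exist}, $P_\chi$ is the disjoint union of the finitely many sets $\{s:l\in J_s(z)\}$ with $(-1)^l=\chi$. These sets are closed by \eqref{eq:closed}, so at most one of them is nonempty.

If $j$ and $j'$ have the same parity, it follows that $j=j'$. Otherwise the closed sets $P_1$ and $P_{-1}$ are both nonempty. They cover $[0,1]$, and hence they have a common point $s$. Then $j,j'\in J_s(z)$, and Lemma~\ref{lem:diameter} applies.
\end{proof}

\begin{proposition}\label{prop:main}
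If $b$ is admissible and $v\in S$, then the sequence $a_b(k)=u_k(v)$ is bell-shaped.
\end{proposition}

\begin{proof}
We verify the assumption of Lemma~\ref{lem:gaps} for a given $n\geq1$. Let $z_m=T^mv$. Since $u_k(z_m)=a_b(k-m)$, we have
\begin{equation}\label{eq:diff}
\pr^v(W_b)\,H_0(z_m)=(-1)^n\Delta^na_b(-m),
\end{equation}
and $z_m$ sees $f_0$ if and only if $-m\in K_n$. For every such $m$, Lemma~\ref{lem:exist} provides a label
\[
j_m\in J_0(z_m)\cap\{0,\dots,n\}.
\]

Suppose that both $z_m$ and $z_{m+1}$ see $f_0$. Then $z_{m+1}=Tz_m$ also sees $f_1$. By \eqref{eq:shift}, $T$ maps a curve from $z_m$ to $I_j$ on which $(-1)^jH_0>-\eps$ onto a curve from $z_{m+1}$ to $I_{j+1}$ on which $(-1)^{j+1}H_1>-\eps$. Hence $j_m+1\in J_1(z_{m+1})$. Lemma~\ref{lem:deform}, applied at $z_{m+1}$, gives $|j_{m+1}-(j_m+1)|\leq1$. In particular,
\[
j_{m+1}\geq j_m.
\]
Thus, as $-m$ ranges over a set of consecutive integers in $K_n$, the label $j_m$ is monotone and takes values in $\{0,\dots,n\}$. By \eqref{eq:sign}, $(-1)^{j_m}H_0(z_m)\geq0$. Consequently, the sequence \eqref{eq:diff} changes sign at most $n$ times on this set.
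\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main} (bell-shape)]
Assume that $a$ is not identically zero. If $v$ lies on the boundary, then $a$ has a single nonzero term and is bell-shaped. Otherwise, by Lemma~\ref{lem:barriers} and Proposition~\ref{prop:main}, $a$ is a pointwise limit of bell-shaped sequences. Hence $\Delta^na$ changes sign at most $n$ times. Since $a$ is summable, Lemma~\ref{lem:rolle} gives the opposite bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (converse)]
Let the generating function of $a$ be given by \eqref{eq:kw}.

\textit{Step 1.} We realise each factor other than $x^mG(x)$ by a block lying between two horizontal lines. The process enters the block at an integer point of the upper line. It leaves the block for good upon reaching the lower line, again at an integer point. We describe the blocks that move the process to the right; their mirror images move it to the left. Below, $k$ is the current horizontal position.
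\begin{itemize}
\item For the factor $1-\alpha+\alpha x$, the process follows a segment to the point $k+1$ of the lower line with probability $\alpha$, and to the point $k$ otherwise.
\item For the factor $(1-q)/(1-qx)$, it moves along the upper line to $k+1$ and chooses again, with probability $q$. Otherwise it goes vertically down.
\item For the factor $e^{\lambda(x-1)}$ with $\lambda>0$, the coordinate $X$ is a Brownian motion reflected to the right at $k$ until it hits $k+1$, then reflected to the right at $k+1$, and so on. The coordinate $Y$ decreases in proportion to the local time at the reflecting point. The local times spent at successive integers are independent and have the same exponential distribution. So when $Y$ reaches the lower line, $X$ is an integer and its displacement has a Poisson distribution. The constant of proportionality is chosen so that the mean is $\lambda$.
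\end{itemize}
A factor equal to $1$ is realised by vertical segments.

\textit{Step 2.} Enumerate the factors of the infinite product in \eqref{eq:kw}. Place the block of the $i$th factor between the heights $2^{1-i}$ and $2^{-i}$, and let each of its segments be traversed in time $2^{-i}$. Place the two Poisson blocks between the heights $3$ and $2$, and $2$ and $1$. Above height $3$, place the walk from Theorem~\ref{thm:amcm}, with its level $0$ at height $3$. All other points are absorbing.

Distinct segments meet only at their endpoints, and each block is entered only from above. The concatenation is therefore a periodic strong Markov process. The parameters in \eqref{eq:kw} are summable, so by the Borel--Cantelli lemma only finitely many blocks produce a nonzero displacement. Hence a path that reaches height $3$ almost surely ends with a vertical segment, and it arrives continuously at an integer point of the boundary in finite time. The displacements in different blocks are independent. If the process starts at $(m,4)$, the generating function of $X(\tau_0)$ is the product \eqref{eq:kw}.
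\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
\textit{Step 1.} Let $F_z$ be the generating function of \eqref{eq:a} for the walk started at a vertex $z$. By Theorems~\ref{thm:main} and~\ref{thm:kw}, if $F_z$ is nonzero, then it extends to a zero-free holomorphic function in the upper half-plane.

Suppose that $z$ and $z'$ are adjacent and that $F_z$ and $F_{z'}$ are nonzero. Add a new vertex next to the edge $zz'$ and join it to $z$ and $z'$ by arcs running along this edge. Let the walk jump from the new vertex to $z$ with probability $p\in(0,1)$ and to $z'$ otherwise. Do the same for all translates, and leave the other transition probabilities unchanged. The graph is still periodic and planar, and the generating function at the new vertex is $pF_z+(1-p)F_{z'}$. So this function has no zeros in the upper half-plane, for any $p$. In other words, $F_z/F_{z'}$ omits $(-\infty,0]$. By our normalisation of the argument,
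\begin{equation}\label{eq:edge}
|\arg F_z-\arg F_{z'}|<\pi.
\end{equation}

\textit{Step 2.} Take a trajectory of positive probability that reaches the boundary within $d$ steps. The function $F_z$ is nonzero at each of its vertices. A translation of the starting point multiplies $F$ by a power of $x$, so we may assume that the trajectory ends in $I_0$, where $F_z=1$. Summing \eqref{eq:edge} along the trajectory, we obtain $|\arg F|\leq\pi d$. The first part of the theorem now follows from Lemma~\ref{lem:arg}.

\textit{Step 3.} We represent the triangular lattice as $\Z^2$ with the edges $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. Assign one of the levels $1,\dots,A+B+C$ to each factor of the three products in \eqref{eq:finite}. On this level, the walk jumps by $(1,0)$ with probability $q_k$, by $(-1,0)$ with probability $r_k$, or by $(-1,-1)$ with probability $\beta_k$, according to the type of the factor. Otherwise it jumps by $(0,-1)$. On the higher levels, use the walk from Theorem~\ref{thm:amcm}, moved up by $A+B+C$. If the starting point is $(m,A+B+C+1)$, the generating function of $X(\tau_0)$ is \eqref{eq:finite}.
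\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:shift}]
Let $\mu\neq0$ be the distribution in question, and let $g$ be a Gaussian density. For $\delta>0$, Theorem~\ref{thm:main} applied to $(X_t/\delta,Y_t)$ shows that $a_\delta(k)=\mu([k\delta,(k+1)\delta))$ is bell-shaped. The Gaussian kernel is totally positive, so convolution with the sequence $g_\delta(k)=g(k\delta)$ does not increase the number of sign changes (Chapter~5 of \cite{karlin}). Hence $\Delta^n(a_\delta*g_\delta)=(\Delta^na_\delta)*g_\delta$ changes sign at most $n$ times. Since all derivatives of $g$ are bounded,
\[
\sup_{k\in\Z}\bigl|\delta^{-n}\Delta^n(a_\delta*g_\delta)(k)-(\mu*g)^{(n)}(k\delta)\bigr|\to0\qquad\text{as }\delta\to0.
\]
It follows that $(\mu*g)^{(n)}$ changes sign at most $n$ times. The function $\mu*g$ and all its derivatives vanish at $\pm\infty$, so Rolle's theorem gives at least $n$ sign changes.
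\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:winding}]
The map $(x,y)\mapsto e^{-y+i(\vartheta+2\pi x)}$ is a covering of the punctured closed disc by $\HH$, and its deck transformations are the powers of $T$. Lifting the paths, we obtain a periodic planar Markov process with $\Theta_t=\vartheta+2\pi X_t$ and $\tau=\tau_0$. It remains to apply Theorem~\ref{thm:main} with $I=[0,1)$.
\end{proof}

\section{Discussion and examples}\label{sec:discussion}

We first give two further applications of Theorem~\ref{thm:main}.

\begin{example}
Consider a periodically driven diffusion on the line,
\[
dY_t=\mu(t,Y_t)\,dt+\sigma(t,Y_t)\,dB_t,\qquad Y_0>0,
\]
where $\mu$ and $\sigma$ are Lipschitz and have period $1$ in $t$. The space-time process $(t,Y_t)$, stopped at $\tau_0$, is a periodic planar Markov process. The density of $\tau_0$ may have a peak in every period. Nevertheless, the distribution of $\lfloor\tau_0\rfloor$, the number of completed periods, is either zero or bell-shaped, and so it is unimodal. The same holds for walks on $\Z$ with jumps $\pm1$ whose transition probabilities are periodic in time. This extends the bell-shape of passage times from \cite{js,kw1} to a time-inhomogeneous setting.
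\end{example}

\begin{example}
Let $a$ be a summable bell-shaped sequence, $M\geq1$ and $D\subset\{0,\dots,M-1\}$. Then
\[
k\mapsto\sum_{j\in D}a(Mk+j)
\]
is either zero or bell-shaped. Indeed, after normalisation, $a$ is the distribution of an integer-valued first passage location. Divide the horizontal coordinate by $M$ and apply Theorem~\ref{thm:main} with $I=D/M$. Thus the bell-shape survives both grouping into blocks and passing to an arithmetic progression. This is a discrete counterpart of the theorem in \cite{kw2} on sampling bell-shaped functions.
\end{example}

The next two examples show that the graph must be planar and that the target must lie on the boundary.

\begin{example}
Let a walk on $\Z^2$ jump from $(k,1)$ to $(k\pm1,0)$ with equal probabilities. It is invariant under $T$, but its edges cross, and its first passage location is not unimodal. Restricted to the sublattice on which it actually moves, the walk is planar and has period $2$. This accounts for the factor $\frac12$ in the results of \cite{fpl,char}.
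\end{example}

\begin{example}
Consider the following walk on a periodic planar graph in $\R^2$. From $(k,\pm2)$ it jumps to $(k+1,\pm2)$ with probability $\frac9{13}$, and to $(k,\pm1)$ otherwise. From $(k,\pm1)$ it jumps to $(k,\pm2)$ with probability $\frac34$. With the remaining probability $\frac14$, it jumps from $(k,1)$ to $(k,-1)$, and from $(k,-1)$ to the absorbing vertex $w_k=(k+\frac12,0)$.

Start the walk at $(0,1)$. The displacements accumulated above and below the axis are independent, and each has the generating function $\frac14+\frac34(1-p)/(1-px)$ with $p=\frac9{10}$. So the probability of absorption at $w_k$ vanishes for $k<0$, and for $k\geq0$ it equals
\[
a(k)=\tfrac1{16}\delta_0(k)+\tfrac38(1-p)p^k+\tfrac9{16}(1-p)^2(k+1)p^k.
\]
Here $a(0)=0.105625$, $a(1)=0.043875$ and $a(2)=0.04404375$. Thus the hitting distribution of a periodic row of interior vertices need not be unimodal.
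\end{example}

Theorems~\ref{thm:main} and~\ref{thm:graph} describe the distributions that occur when the process or the graph may be chosen freely. They do not decide which distributions occur on a prescribed graph, and the examples in Section~7 of \cite{char} show that the answer depends on the graph. It would also be interesting to identify the bell-shaped sequences that come from uniformly elliptic diffusions with periodic coefficients, for which one-way barriers are not available.

\end{document}
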